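\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill $\triangleleft$\medskip}

\newcommand \id {\mathrm{id}}
\newcommand \comp[1] {\ast_{#1}}
\newcommand \NN {\mathbb N}
\newcommand \ZZ {\mathbb Z}
\newcommand \Fix {\mathrm{Fix}}
\newcommand \Hom {\mathrm{Hom}}
\newcommand \KK[2] {\mathcal K_{#1}(#2)}
\newcommand \wt[1] {\mathrm w_{#1}}
\newcommand \pext[3] {#1\langle #2,#3\rangle}
\newcommand \compl {\hbox{\bf Compl}}
\newcommand \case[1] {\medskip\noindent $\diamond$ {\em Case~{#1}.}}
\newcommand \step[1] {\medskip\noindent $\triangleright$ {\em Step~{#1}.}}

\title{Cofibrations of complexes are projective extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

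\begin{document}

\maketitle

\begin{abstract}
We classify all cofibrations of strict $\infty$-categories. Each one is
obtained, in an essentially unique way, by adjoining cells fixed by
idempotent contexts, and it is a relative polygraph exactly when these
idempotents split. For the empty domain this is M\'etayer's theorem that
cofibrant objects are free. We also show that, among $(n,p)$-categories,
his theorem holds if and only if $n\leq\max(p,1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A strict $\infty$-category, or {\em complex}, is {\em free} when it is
built from the empty one by adjoining cells in order of increasing
dimension. The data of such a construction form a
polygraph~\cite{burroni}, or computad~\cite{street}. Free complexes are
the cell complexes of the folk model structure~\cite{lmw}, so for formal
reasons the cofibrant complexes are their retracts.
M\'etayer~\cite{metayer} proved that no retracts are needed: every
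cofibrant complex is free.

The same question arises for morphisms. Starting from any complex $A$
instead of the empty one, we get the {\em relative polygraphs} $A\to B$,
and the cofibrations are known to be their
retracts~\cite[\S 19.2]{book}. The purpose of this paper is to determine
these retracts. Some of them are not relative polygraphs, but a single
phenomenon accounts for all of them. Call {\em projective extension} the
operation of adjoining $n$-cells $s$, each subject to one relation
\[
  s=e_s[s],
\]
where $e_s$ is an idempotent context. Our results are as follows.
\begin{itemize}
\item The cofibrations, with no hypothesis on their domain, are exactly
  the composites of projective extensions of dimensions $0,1,2,\ldots$
  The idempotents $e_s$ are unique up to equivalence, and the cofibration
  is a relative polygraph if and only if they all split
  (theorem~\ref{thm:main}).
\item We obtain a necessary and sufficient condition on $A$ for all
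  cofibrations out of $A$ to be relative polygraphs
  (theorem~\ref{thm:domain}). It holds for free complexes, for
  $\infty$-groupoids, and more generally for the complexes we call
  graded. For a category it amounts to Cauchy completeness. In general
  the condition refers to the contexts of the extensions of $A$, and we
  show that the contexts of $A$ alone do not suffice.
\item If cells above dimension $p$ are required to be invertible, then
  all cofibrant objects of dimension at most $n$ are free if and only if
  $n\leq\max(p,1)$ (theorem~\ref{thm:np}).
\end{itemize}

The closest earlier work is~\cite{metayer}. We take from it the use of
weights and contexts, and the sorting of generators in
appendix~\ref{annex:retracts}. There, a retract of a free complex is
shown to be free because the contexts that appear are trivial. Here they
need not be, and they become the invariants of the classification.
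Categories of contexts also appear in~\cite{gm09}. An analogue of
M\'etayer's theorem for the algebras of a signature, including weak
$\infty$-categories, is due to Markakis~\cite{markakis}. There is also a
general theorem of Lurie, reproved in~\cite{mrv}, which removes retracts
at the price of taking as generators all cofibrations between countably
presentable objects. It has no general analogue for finitely presentable
objects~\cite[Remark~5.3]{mrv}; for complexes,
corollary~\ref{cor:finite} provides one.

After fixing the basic constructions (section~\ref{sec:basic}), we
introduce relative polygraphs and projective extensions
(section~\ref{sec:classes}). In section~\ref{sec:main} we reduce the
classification to a statement about a single dimension and draw its
consequences. Section~\ref{sec:np} treats invertible cells. The technical
results on contexts and on retracts are proved in
appendices~\ref{annex:contexts} and~\ref{annex:retracts}.

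The case of monoids gives a fair picture of the argument. Let $A[S]$ be
the free product of a monoid $A$ with the free monoid on $S$, and let $h$
be an idempotent endomorphism of $A[S]$ fixing $A$. Some letters are sent
into $A$, and we replace them by their images. Counting occurrences then
shows that each letter $s$ still needed to write the fixed points of $h$
is sent to a word $a_s\,s\,b_s$, with $a_s$ and $b_s$ idempotent in $A$.
So the monoid of fixed points is presented over $A$ by the relations
$s=a_s\,s\,b_s$. If $A$ is free, these relations are trivial. If
$A=\{1,a\}$ with $a^2=a$, the relation $s=as$ cannot be removed by any
change of generators. In higher dimensions the pair $(a_s,b_s)$ becomes a
context, and a context may be idempotent even when no cell is.

\section{Basic categories}\label{sec:basic}

\subsection{Complexes}

Let $\compl$ be the category of complexes, and $0$ its initial object.
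We write $C_n$ for the set of $n$-cells of $C$ and identify each cell
with the units on it, so that $C_0\subset C_1\subset\cdots$. The {\em
dimension} $\dim z$ is the least $n$ with $z\in C_n$, and an $n$-cell is
a {\em unit} if it lies in $C_{n-1}$. The $i$-source and $i$-target of
$z$ are $\sigma_iz$ and $\tau_iz$; both equal $z$ if $\dim z\leq i$. The
composite $z\comp i z'$ is defined when $\tau_iz=\sigma_iz'$. An $n$-cell
is {\em invertible} if it has an inverse for $\comp{n-1}$.

An {\em $n$-category} is a complex whose cells have dimension at most
$n$. Keeping only such cells of $C$ gives an $n$-category $C|_n$. The
functor $C\mapsto C|_n$ preserves colimits, since it has a right adjoint,
which adds one $(n+1)$-cell for each ordered pair of parallel $n$-cells.

For $n\geq 1$, an {\em $n$-type} is an ordered pair of parallel
$(n-1)$-cells, and the $n$-type of a cell $z$ is
$(\sigma_{n-1}z,\tau_{n-1}z)$. There is a single $0$-type. If
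$\mathrm i_n:\partial O[n]\to O[n]$ is the inclusion of the boundary of
the $n$-globe, then $n$-types and $n$-cells of $C$ are morphisms to $C$
from $\partial O[n]$ and $O[n]$ respectively.

An idempotent endomorphism $h$ of a complex splits through its subcomplex
$\Fix(h)$ of fixed cells, which is also the coequalizer of $h$ and $\id$.
We shall use the following formal fact. If $h$, $h'$ are idempotents
under a complex $C$, then $\Fix(h)\cong\Fix(h')$ under $C$ if and only if
there are morphisms $\varphi$, $\psi$ under $C$ with
\begin{equation}\label{eq:karoubi}
  \psi\circ\varphi=h,\qquad \varphi\circ\psi=h'.
\end{equation}

\subsection{Cellular extensions}

A set of {\em $n$-generators} over $C$ is a set $S$ with an $n$-type
$\theta_s$ of $C$ for each $s\in S$. The {\em cellular extension}
$C\to C[S]$ is the corresponding pushout of $\sum_S\mathrm i_n$. Thus a
morphism $C[S]\to D$ consists of a morphism $f:C\to D$ and an $n$-cell of
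type $f(\theta_s)$ for each $s$. For $k\geq n$ we have
$C[S]|_k=(C|_k)[S]$. Note that $C$ may have cells of any dimension.

\begin{lemma}\label{lemma:basic}
Let $S$ be a set of $n$-generators over $C$.
\begin{enumerate}
\item $C\to C[S]$ is injective, and bijective on cells of dimension $<n$.
\item For $k\geq n$, each $k$-cell of $C[S]$ is a composite of $k$-cells
  of $C$ and elements of $S$, using only operations $\comp i$ with $i<k$.
\item If $z,z'\in C[S]$ and $z\comp i z'\in C$, then $z,z'\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=0$, then $C[S]=C+S$, so let $n\geq1$. Truncation below dimension
$n$ preserves pushouts and inverts $\mathrm i_n$, which gives the second
half of~1. The composites of cells of $C$ and elements of $S$ form a
subcomplex, hence all of $C[S]$. Applying $\sigma_k$ to such an
expression gives~2.

Now add to $C$ one new $n$-cell $\infty_\theta$ for each $n$-type
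$\theta$. Declare any composite having a new cell as a factor to be the
new cell of the type imposed by the source and target rules. This defines
a complex $C^+$: in each axiom, either all cells belong to $C$, or both
sides are new cells of the same type. The inclusion of $C$ extends to
$C[S]\to C^+$ by $s\mapsto\infty_{\theta_s}$. Therefore $C\to C[S]$ is
injective. By~2, every cell outside $C$ goes to a new cell, whence~3.
\end{proof}

For $k\geq1$, a {\em $k$-length} on $C$ is a map $\ell$ from $C_k$ to a
commutative monoid $M$ which vanishes on units and satisfies
$\ell(z\comp i z')=\ell(z)+\ell(z')$ for $i<k$. This is the same as a
morphism from $C|_k$ to the $k$-category with one $(k-1)$-cell and with
$M$ as its set of $k$-cells. Hence a $k$-length on $C$ extends uniquely
to $C[S]$ if $k\neq n$. If $k=n$, it extends uniquely once arbitrary
values on $S$ are prescribed.

The {\em weight} $\wt s:C[S]_n\to\NN$ is the $n$-length equal to $1$ on
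$s$, and to $0$ on $C$ and on the other generators. For $n=0$, it is the
indicator function of $s$. It counts the occurrences of $s$ in any
expression as in lemma~\ref{lemma:basic}, and we say that $s$ {\em
occurs} in $z$ if $\wt s(z)>0$. If $S'\subset S$, then $C[S']$ is a
subcomplex of $C[S]$, and its $n$-cells are those in which only elements
of $S'$ occur. For a morphism $h:C[S]\to C[T]$ under $C$ between
extensions of dimension $n$,
\begin{equation}\label{eq:weight}
  \wt t(h(z))=\sum_{s\in S}\wt s(z)\,\wt t(h(s)).
\end{equation}

\subsection{Categories of contexts}

Let $\theta$, $\theta'$ be $n$-types of $C$, and $x$ a generator of type
$\theta$. An {\em $n$-context} $c:\theta\to\theta'$ is an $n$-cell $c[x]$
of $C[x]$ which has type $\theta'$ and weight $1$. If $z$ is an $n$-cell
of type $\theta$ in a complex under $C$, then $c[z]$ denotes the image of
$c[x]$ under $x\mapsto z$. Contexts compose by
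$(d\circ c)[x]=d[c[x]]$, and we get a category $\KK nC$ whose objects are
the $n$-types.

The category $\KK0C$ is trivial. A $1$-context is uniquely of the form
$f\comp0x\comp0g$, so that
\begin{equation}\label{eq:K1}
  \KK1C\cong (C|_1)^{\mathrm{op}}\times C|_1 .
\end{equation}

Two idempotents $e:\theta\to\theta$ and $e':\theta'\to\theta'$ are {\em
equivalent} if $e=d\circ c$ and $e'=c\circ d$ for some
$c:\theta\to\theta'$ and $d:\theta'\to\theta$. An idempotent {\em splits}
if it is equivalent to an identity, and a category is {\em
Cauchy-complete} if all its idempotents split.

\section{Two classes of morphisms}\label{sec:classes}

\subsection{Relative polygraphs}

A {\em tower} over $A$ is a sequence $A=B^{-1}\to B^0\to B^1\to\cdots$,
and its {\em composite} is the morphism from $A$ to its colimit.

\begin{definition}
A {\em relative polygraph} is the composite of a tower in which
$B^n=B^{n-1}[S_n]$ for a set $S_n$ of $n$-generators. A complex $B$ is
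{\em free} if $0\to B$ is a relative polygraph.
\end{definition}

Attaching cells in another order gives nothing more. Indeed the type of a
further $n$-generator over the colimit lies in $B^{n-1}$, so this
generator can be inserted at stage $n$. By transfinite induction, every
transfinite composite of pushouts of the $\mathrm i_n$ is a relative
polygraph.

A {\em trivial fibration} is a morphism with the right lifting property
against all $\mathrm i_n$. A {\em cofibration} is a morphism with the
left lifting property against all trivial fibrations, and $B$ is {\em
cofibrant} if $0\to B$ is a cofibration. Cofibrations are stable under
sums, pushouts, composites of towers and retracts. We recall the usual
description.

\begin{lemma}\label{lemma:retract}
The cofibrations with domain $A$ are the retracts under $A$ of relative
polygraphs $A\to X$.
\end{lemma}

\begin{proof}
Such retracts are cofibrations. Conversely, given $A\to B$, define
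complexes $X^n$ with morphisms $p:X^n\to B$, starting from $X^{-1}=A$.
At stage $n$, adjoin one generator for each pair made of an $n$-type
$\theta$ of $X^{n-1}$ and an $n$-cell of $B$ of type $p(\theta)$. Every
$n$-type of the colimit $X$ lies in $X^{n-1}$, so $p:X\to B$ is a trivial
fibration. If $A\to B$ is a cofibration, then $p$ has a section under
$A$.
\end{proof}

\subsection{Projective extensions}

Let $S$ be a set of $n$-generators over $C$, and let $e=(e_s)_{s\in S}$
be a family of idempotents $e_s:\theta_s\to\theta_s$ in $\KK nC$. Then
$s\mapsto e_s[s]$ defines an idempotent endomorphism $\varepsilon$ of
$C[S]$ under $C$.

\begin{definition}
The {\em projective extension} $C\to\pext CSe$, of dimension $n$, is the
quotient of $C[S]$ by the relations $s=e_s[s]$. A tower is {\em
projective} if $B^{n-1}\to B^n$ is a projective extension of dimension
$n$ for every $n\geq0$.
\end{definition}

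We have $\pext CSe\cong\Fix(\varepsilon)$. Thus a projective extension is
a retract of a cellular one, and in particular a cofibration. Cellular
extensions are the case where all $e_s$ are identities.

\begin{lemma}\label{lemma:tower}
Let $A\to B$ be the composite of a projective tower. Then $B^n\to B$ is
injective, and its image is the subcomplex generated by $A$ and $B_n$.
\end{lemma}

\begin{proof}
As $B^k$ lies between $B^{k-1}$ and $B^{k-1}[S_k]$,
lemma~\ref{lemma:basic} shows that $B^{k-1}\to B^k$ is injective and adds
no cell of dimension $<k$. So $B^n$ embeds in $B$ and contains $B_n$. As
a quotient of $B^{n-1}[S_n]$, it is generated by $B^{n-1}$ and $n$-cells,
and we conclude by induction.
\end{proof}

\begin{lemma}\label{lemma:unique}
Two projective extensions $\pext CSe$ and $\pext CT{e'}$ of dimension $n$
are isomorphic under $C$ if and only if there is a bijection
$\beta:S\to T$ such that each $e_s$ is equivalent to $e'_{\beta s}$.
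\end{lemma}

\begin{proof}
By~(\ref{eq:karoubi}), they are isomorphic if and only if there are
$\varphi:C[S]\to C[T]$ and $\psi:C[T]\to C[S]$ under $C$ with
$\psi\varphi=\varepsilon$ and $\varphi\psi=\varepsilon'$. If
$e_s=d_s\circ c_s$ and $e'_{\beta s}=c_s\circ d_s$, we may take
\begin{equation}\label{eq:phipsi}
  \varphi(s)=d_s[\beta s],\qquad \psi(\beta s)=c_s[s].
\end{equation}
Conversely, let $\varphi$, $\psi$ be given. By~(\ref{eq:weight}), the
row-finite matrices $\bigl(\wt t(\varphi(s))\bigr)$ and
$\bigl(\wt s(\psi(t))\bigr)$ are mutually inverse. Their entries are in
$\NN$ and they have no zero row. Since each row of either product has sum
$1$, so has each row of either factor. They are therefore the matrices of
a bijection $\beta$ and of its inverse. Hence $\varphi$ and $\psi$ have
the form~(\ref{eq:phipsi}) for some contexts $c_s$, $d_s$, and these
satisfy $d_s\circ c_s=e_s$ and $c_s\circ d_s=e'_{\beta s}$.
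\end{proof}

\section{Main result}\label{sec:main}

\subsection{Classification}

\begin{theorem}\label{thm:main}
Let $i:A\to B$ be a morphism of complexes.
\begin{enumerate}
\item $i$ is a cofibration if and only if it is the composite of a
  projective tower.
\item The tower is then determined by $i$ up to isomorphism. At each
  stage, the family of idempotents is determined up to reindexing and
  equivalence.
\item A cofibration is a relative polygraph if and only if all these
  idempotents split.
\end{enumerate}
\end{theorem}

We reduce this to the following statement, which is proved in
appendix~\ref{annex:retracts}.

\begin{theorem}\label{thm:retract}
Let $C$ be any complex and $S$ a set of $n$-generators over $C$. Every
retract of $C[S]$ under $C$ is a projective extension of $C$ of dimension
$n$.
\end{theorem}

\noindent{\bf Proof of theorem~\ref{thm:main}. }
The composite of a projective tower is a cofibration. Conversely, let $i$
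be a cofibration. By lemma~\ref{lemma:retract} we may assume that
$B=\Fix(h)$, where $A\to X$ is a relative polygraph with stages
$X^n=X^{n-1}[S_n]$, and $h$ is an idempotent endomorphism of $X$ under
$A$. By lemma~\ref{lemma:tower}, $X^n$ is generated by $A$ and $X_n$, so
$h(X^n)\subset X^n$. Put
\[
  B^n=B\cap X^n=h(X^n).
\]
Then $B^{-1}=A$, and $B$ is the union of the $B^n$.

Let $Y$ be the pushout of $X^{n-1}\to X^n$ along $h:X^{n-1}\to B^{n-1}$.
It is a cellular extension $B^{n-1}[S_n]$. The composite
$j:B^n\subset X^n\to Y$ is a morphism under $B^{n-1}$, because $h$ fixes
$B^{n-1}$. The morphism $h:X^n\to B^n$ and the inclusion of $B^{n-1}$
induce $r:Y\to B^n$, and $r\circ j=\id$. By theorem~\ref{thm:retract},
$B^{n-1}\to B^n$ is a projective extension of dimension $n$. This
proves~1.

Point~2 follows from lemmas~\ref{lemma:tower} and~\ref{lemma:unique}. If
all the idempotents split, each stage is cellular by
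lemma~\ref{lemma:unique}. If $i$ is a relative polygraph, it has a
projective tower whose idempotents are identities, and~2 shows that those
of any other tower split.\hfill$\triangleleft$

\begin{corollary}\label{cor:finite}
There is a countable set $J$ of morphisms between finitely presentable
complexes such that the cofibrations are exactly the countable composites
of pushouts of sums of elements of $J$.
\end{corollary}

\begin{proof}
Take for $J$ the extensions $D\to\pext Dxe$ by a single generator, with
$D$ finitely presentable, up to isomorphism. This set is countable. Any
complex $C$ is a filtered colimit of such $D$. Filtered colimits are
computed on cells and commute with adjoining a generator. So an
idempotent context of $C$, with its type and the equation $e\circ e=e$,
comes from some $D$. Hence every projective extension is a pushout of a
sum of elements of $J$.
\end{proof}

\subsection{When retracts are not needed}

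Let us call $A$ {\em projective-free} if every cofibration with domain
$A$ is a relative polygraph. M\'etayer's theorem says that $0$ is
projective-free.

\begin{definition}
Let $m\geq0$. A {\em grading above $m$} of a complex $C$ is a family of
$k$-lengths $\ell_k:C_k\to M_k$, for $k>m$, such that:
\begin{itemize}
\item $M_k$ is cancellative, and $a+b=0$ implies $a=b=0$ in $M_k$;
\item each $k$-cell $z$ with $\ell_k(z)=0$ is invertible and, if $k>m+1$,
  satisfies $\ell_{k-1}(\sigma_{k-1}z)=\ell_{k-1}(\tau_{k-1}z)$.
\end{itemize}
The grading is {\em strict} if $\ell_k$ vanishes only on units. A complex
is {\em graded} if it has a grading above $0$.
\end{definition}

Every $\infty$-groupoid is graded by $\ell_k=0$, and a free complex is
strictly graded by its total weights. A complex is also graded if it has
a morphism to a free one that sends only units to units.

\begin{theorem}\label{thm:domain}
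Let $A$ be a complex.
\begin{enumerate}
\item $A$ is projective-free if and only if $\KK nC$ is Cauchy-complete
  for every $n\geq1$ and every relative polygraph $A\to C$ whose
  generators have dimension $<n$.
\item If $A$ is an $m$-category, $m\geq1$, it is enough to check this
  for $n\leq m$. In particular, a category is projective-free if and only
  if it is Cauchy-complete.
\item If $A$ is graded, it is projective-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the condition in~1 and consider a projective tower over $A$. If
$A\to B^{n-1}$ is a relative polygraph with generators of dimension $<n$,
then the idempotents of stage $n$ split and $B^n$ is a cellular extension
of $B^{n-1}$. By induction, the composite is a relative polygraph.
Conversely, let $e$ be a non-split idempotent of some $\KK nC$ as in~1.
Then $A\to C\to\pext Cxe$ is the composite of a projective tower with
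$B^{n-1}=C$. By theorem~\ref{thm:main}, it is a cofibration but not a
relative polygraph.

The first assertion of~2 is proposition~\ref{prop:reduce} in
appendix~\ref{annex:contexts}. For $m=1$, the complexes $C$ to be tested
are $A$ with isolated objects added, and~(\ref{eq:K1}) gives the second.
Point~3 follows from~1 and proposition~\ref{prop:graded}, which shows
that all the idempotents concerned are identities.
\end{proof}

Taking $A=0$ we recover the theorem of~\cite{metayer}. We also record the
following consequence. It needs only that theorem and
lemma~\ref{lemma:basic}, and a statement of the same kind appears
in~\cite{henry}.

\begin{corollary}
Suppose that $A$ or $B$ is cofibrant. Then $A\to B$ is a cofibration if
and only if it is isomorphic to the morphism of free complexes induced by
the inclusion of a subpolygraph.
\end{corollary}

\begin{proof}
Such inclusions are relative polygraphs. Conversely, let $A\to B$ be a
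cofibration. In both cases $B$ is cofibrant, hence free on a polygraph
$S$. By lemmas~\ref{lemma:retract} and~\ref{lemma:basic}, $A$ is a
subcomplex of $B$ containing the factors of each of its cells. So every
cell of $A$ is a composite of generators lying in $A$. These generators
therefore form a subpolygraph of $S$. The free complex on it embeds in
$B$ by lemma~\ref{lemma:basic}, with image $A$.
\end{proof}

\subsection{A counterexample}

In view of the case of categories, one would like to test the condition
of theorem~\ref{thm:domain} on $C=A$ only. This already fails in
dimension $2$.

\begin{proposition}
There is a $2$-category $A$ which is not projective-free, although for
every $n$ all the idempotents of $\KK nA$ are identities.
\end{proposition}

\begin{proof}
Let $M$ be the additive monoid $\{(0,0)\}\cup\{(i,j)\mid i,j\geq1\}$.
Order its nonzero elements by $(i,j)\leq(i',j')$ if $i\leq i'$ and
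$j\geq j'$, and let $(0,0)$ be comparable only to itself. The
$2$-category $A$ has objects $p_0,p_1,p_2$, and its hom-categories are
the posets
\[
  A(p_0,p_0)=M,\quad A(p_0,p_1)=\{u_0<u_1<\cdots\},\quad
  A(p_0,p_2)=\{v_0>v_1>\cdots\}.
\]
There are no other $1$-cells apart from the units on $p_1$ and $p_2$.
Writing $\comp0$ as juxtaposition, we compose by addition in $M$ and by
$(i,j)u_k=u_{k+i}$ and $(i,j)v_k=v_{k+j}$. These operations are monotone.

\step1 The idempotents of $\KK nA$ are identities. For $n=1$ this follows
from~(\ref{eq:K1}). Let $n\geq2$ and let $c:\theta\to\theta$ be a context
in the form of lemma~\ref{lemma:normal}. Its whiskers $a_k,b_k$ are units
for $k\geq3$. If $w=\sigma_1x$ and $w'=\tau_1x$, the $2$-cells $a_2$ and
$b_2$ give
\[
  w\leq a_1wb_1,\qquad a_1w'b_1\leq w'.
\]
If $w$ lies in $M$ or in $A(p_0,p_2)$, the first inequality forces $a_1$
and $b_1$ to be units. If $w$ lies in $A(p_0,p_1)$, the second one does.
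The remaining cases are trivial. Then $a_2$ and $b_2$ are endomorphisms
in a poset, so $c$ is the identity.

\step2 Let $C=A[y]$ with $y:p_1\to p_2$, and let $x$ be a $2$-generator
of type $\theta=(u_0y,v_0)$. For $f\neq(0,0)$ in $M$ there are unique
$2$-cells $\alpha_f:u_0\to fu_0$ and $\beta_f:fv_0\to v_0$. Define
$e_f:\theta\to\theta$ by
\[
  e_f[x]=(\alpha_f\,y)\comp1(f\,x)\comp1\beta_f .
\]
Uniqueness of $2$-cells in $A$ gives $e_f\circ e_{f'}=e_{f+f'}$. If
$\gamma:f\to f'$ is a $2$-cell, the exchange law gives
$(\gamma\,u_0\,y)\comp1(f'x)=(fx)\comp1(\gamma\,v_0)$, whence
$e_f=e_{f'}$. Since $(1,1)\leq(2,1)\geq(2,2)$, the context $e=e_{(1,1)}$
is idempotent.

\step3 This idempotent does not split. Let $D$ be the $2$-category with
two objects $q_0,q_1$ described as follows. The category $D(q_0,q_0)$ is
the discrete multiplicative monoid $\{1,0\}$. There is one $1$-cell
$q_0\to q_1$, whose $2$-cells form the additive monoid $\NN$, and
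$\{1,0\}$ acts on them by multiplication. There are no other cells apart
from units. Map $C$ to $D$ by sending $p_0$ to $q_0$, both $p_1$ and
$p_2$ to $q_1$, the nonzero elements of $M$ to $0$, and all $2$-cells to
units.

Consider the $2$-types of $C$ with $0$-source $p_0$ and $0$-target $p_2$.
By lemma~\ref{lemma:normal}, a context $c$ between two of them acts on
$\NN$ as multiplication by some $\chi(c)\in\{0,1\}$. Clearly $\chi$ is
multiplicative and $\chi(e)=0$. Suppose that $e=d\circ c$ and
$c\circ d=\id$, with $c:\theta\to\theta'$. All $1$-cells ending at $p_0$
or starting at $p_2$ are loops, so $\theta'$ is again one of these types.
Then $0=\chi(d)\chi(c)=1$, a contradiction. By theorem~\ref{thm:domain},
$A$ is not projective-free.
\end{proof}

\section{Invertible cells}\label{sec:np}

Let $p\in\NN$. An {\em $(\infty,p)$-category} is a complex whose
$k$-cells are invertible for all $k>p$. These form a reflective
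subcategory of $\compl$. Taking pushouts in this subcategory defines the
{\em free} $(\infty,p)$-categories, and the cofibrant ones are their
retracts~\cite{am,gm12}. As before, truncation preserves colimits. So if
$X$ is free, $X|_n$ is free on the generators of dimension at most $n$.

\begin{theorem}\label{thm:np}
Let $p\in\NN$ and $0\leq n\leq\infty$. All cofibrant
$(\infty,p)$-categories of dimension at most $n$ are free if and only if
$n\leq\max(p,1)$.
\end{theorem}

The obstruction is a projective class group, as in Wall's finiteness
theorem~\cite{wall}. What needs checking is that it appears as soon as
the dimension exceeds $\max(p,1)$. Let $G$ be cyclic of order $23$, with
generator $g$, and put $R=\ZZ[G]$. By Rim's theorem~\cite{rim}, the
reduced projective class group of $R$ is the ideal class group of
$\ZZ[e^{2\pi i/23}]$, which has order $3$. So there is an idempotent
$k\times k$ matrix $(\pi_{ij})$ over $R$ such that the projective module
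\[
  P=\Bigl\langle x_1,\ldots,x_k\Bigm| x_i=\sum_j\pi_{ij}x_j\Bigr\rangle
\]
is not stably free.

\medskip

\begin{proof}
Let $B$ be cofibrant of dimension at most $n$. It is a retract of $X|_n$
for some free $X$. If $n\leq p$, then $X|_n$ is a free complex, and so is
$B$ by~\cite{metayer}. If $n=1$ and $p=0$, then $B$ is a subgroupoid of a
free groupoid, hence free~\cite{higgins}. It remains to find a
counterexample of dimension $m+1$, where $m=\max(p,1)$.

\step1 Let $o$ be the top cell of the globe $O[m-1]$. Build a free
$(\infty,p)$-category $X$ by adjoining to this globe an $m$-generator
$t:o\to o$, and then $(m+1)$-generators
\[
  \alpha:t^{23}\to o,\qquad s_1,\ldots,s_k:o\to o.
\]
Here juxtaposition stands for $\comp{m-1}$. The $m$-cells $o\to o$ and
the $(m+1)$-cells between them form a strict monoidal groupoid with unit
$o$. The automorphism group $E$ of its unit is abelian.

Because of $\alpha$, multiplication by $t$ on either side is an
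equivalence. So $z\mapsto tz$ and $z\mapsto zt$ are isomorphisms from $E$
to the automorphism group of $t$, and the formula $tz=(g\cdot z)t$
defines an automorphism $g$ of $E$. By the exchange law, conjugation by
$\alpha$ takes both $t^{23}z$ and $zt^{23}$ to $z$. Thus $g^{23}$ acts
trivially, and $E$ is an $R$-module.

Let $h:X\to X$ send $s_i$ to $\sum_j\pi_{ij}s_j\in E$ and fix the other
generators. As $h$ fixes $t$, it is $R$-linear on $E$, so it is
idempotent. Hence $B=\Fix(h)$ is cofibrant, of dimension at most $m+1$.

\step2 For an $R$-module $N$, define an $(\infty,p)$-category $D_N$ by
adding to $O[m-1]$ an $m$-cell $\gamma:o\to o$ for each $\gamma\in G$,
with $1$ as the unit on $o$, and an $(m+1)$-cell
$(a,\gamma):\gamma\to\gamma$ for each $a\in N$, with $(0,\gamma)$ as the
unit on $\gamma$. The nontrivial compositions are
\[
  (a,\gamma)\comp m(a',\gamma)=(a+a',\gamma),\qquad
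  (a,\gamma)(a',\gamma')=(a+\gamma a',\gamma\gamma').
\]
There is a natural projection $D_N\to D_0$. Given $Y\to D_0$, let
$L_Y(N)$ be the set of its lifts to $D_N$.

Suppose $Y$ is free on generators of dimension at most $m+1$. The
projection is bijective on $m$-cells, and its fibre over an $(m+1)$-cell
is either $N$ or a point. A lift is therefore an arbitrary choice of an
element of $N$ for each $(m+1)$-generator that is sent to some
$\gamma\in G$. So $L_Y$ is represented by a free $R$-module.

\step3 Map $X$ to $D_0$ by the identity on the globe and $t\mapsto g$.
This morphism is invariant under $h$, and we restrict it to $B$. A lift
$\varphi\in L_X(N)$ is an arbitrary tuple $(a_0,a_1,\ldots,a_k)$ in $N$,
giving the images of $\alpha,s_1,\ldots,s_k$. Applying $\varphi$ to
$tz=(g\cdot z)t$ shows that it induces an $R$-linear map $E\to N$. Now
$L_B(N)$ is the set of those $\varphi$ with $\varphi\circ h=\varphi$,
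that is, with $a_i=\sum_j\pi_{ij}a_j$ for $1\leq i\leq k$. Thus
\[
  L_B(N)\cong\Hom_R(R\oplus P,N)
\]
naturally in $N$. If $B=B|_{m+1}$ were free, step~2 and Yoneda's lemma
would make $R\oplus P$ a free module, contrary to the choice of $P$.
\end{proof}

\appendix

\section{Contexts}\label{annex:contexts}

\subsection{Whiskers}

The following form of contexts is standard; compare~\cite{metayer}.

\begin{lemma}\label{lemma:normal}
Every $n$-context of $C$ can be written as $c_n[x]$, where $c_0[x]=x$ and
\[
  c_k[x]=a_k\comp{k-1}c_{k-1}[x]\comp{k-1}b_k
\]
for some cells $a_k,b_k\in C_k$, called its whiskers.
\end{lemma}

\begin{proof}
The cell $x$ has this form, with unit whiskers. By
lemma~\ref{lemma:basic}, it suffices to show that the cells of the form
$c_k[x]$ are stable under $\comp i$-composition with $z\in C_k$, for
$i<k$, on either side. We treat the left side, by induction on $k$. If
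$i=k-1$, then $z$ is absorbed in $a_k$. If $i<k-1$, put $z'=\tau_{k-1}z$.
The exchange law gives
\[
  z\comp i c_k[x]=(z\comp i a_k)\comp{k-1}(z'\comp i c_{k-1}[x])
  \comp{k-1}(z'\comp i b_k),
\]
and the induction hypothesis applies to the middle factor.
\end{proof}

\subsection{Gradings}

\begin{lemma}\label{lemma:extend}
If $A$ has a grading above $m$ and $A\to C$ is a relative polygraph, then
$C$ has a grading above $m$, which is strict if that of $A$ is.
\end{lemma}

\begin{proof}
The $k$-cells do not change after stage $k$, so it is enough to treat one
extension $A[S]$, of dimension $n$ say. For $k\neq n$, extend $\ell_k$ in
the unique way. If $n>m$, replace $M_n$ by $M_n\times\NN$ and give each
generator the length $(0,1)$.

Let $z$ be a $k$-cell of length zero, $k>m$. If $k\leq n$, then $z$ lies
in $A$. If $k>n$, it is a composite of $k$-cells of $A$ of length zero
and of elements of $S$, which are units in dimension $k$. Each of the
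required properties (being invertible, having source and target of equal
length, being a unit) is stable under composition.
\end{proof}

\begin{lemma}\label{lemma:zero}
Let $C$ have a grading above $m$, and let $e$ be an idempotent
$n$-context with whiskers $a_k,b_k$. Then $\ell_k(a_k)=\ell_k(b_k)=0$ for
$m<k\leq n$.
\end{lemma}

\begin{proof}
We use descending induction on $k$. Extend $\ell_n$ to $C[x]$ by
$\ell_n(x)=0$. Then $\ell_n(e[x])=\ell_n(a_n)+\ell_n(b_n)$, and
$\ell_n(e[e[x]])$ is twice as much. By cancellation this sum is zero, and
so are both terms.

Let $m<k<n$ and assume $\ell_{k+1}(a_{k+1})=0$. The $k$-source of
$a_{k+1}$ is that of $e[x]$, which is $\sigma_kx$ because $e$ is an
endomorphism. Its $k$-target is $\sigma_k(c_k[x])$. These two cells have
the same length, so
\[
  \ell_k(\sigma_kx)=\ell_k(a_k)+\ell_k(\sigma_kx)+\ell_k(b_k).
\]
Hence $\ell_k(a_k)=\ell_k(b_k)=0$.
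\end{proof}

\begin{proposition}\label{prop:graded}
If $A$ is graded and $A\to C$ is a relative polygraph, every idempotent
of $\KK nC$ is an identity.
\end{proposition}

\begin{proof}
By lemmas~\ref{lemma:extend} and~\ref{lemma:zero}, all whiskers of an
idempotent $e$ are invertible. So $e$ is a composite of contexts
$z\mapsto a_k\comp{k-1}z\comp{k-1}b_k$, each of which has the inverse
$z\mapsto a_k^{-1}\comp{k-1}z\comp{k-1}b_k^{-1}$. An invertible
idempotent is an identity.
\end{proof}

\subsection{Lowering the dimension}

Let $1\leq m\leq n$. The cells of dimension $<m$ of a complex, together
with its $n$-cells regarded as $m$-cells, form an $m$-category. Therefore
an $m$-context $d:\vartheta\to\vartheta'$ can be evaluated at any
$n$-cell $z$ of $m$-type $\vartheta$, by substitution in any expression
of $d$. This action respects the composition of contexts, and commutes
with $\sigma_k$ and $\tau_k$ for $k\geq m$. In general it need not be
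faithful on a generator, since higher cells can move the whiskers. A
strict grading rules this out.

\begin{lemma}\label{lemma:faithful}
Let $1\leq m<n$, let $C$ have a strict grading above $m$, and let $x$ be
an $n$-generator of $m$-type $\vartheta$. If two $m$-contexts $d$, $d'$
with domain $\vartheta$ satisfy $d[x]=d'[x]$ in $C[x]$, then $d=d'$.
\end{lemma}

\begin{proof}
The complex $E=C[x]$ has a strict grading above $m$. Consequently, for
$r\geq m$,
\begin{equation}\label{eq:conical}
  \dim(z\comp i z')\leq r\iff\dim z\leq r\hbox{ and }\dim z'\leq r.
\end{equation}
Indeed, suppose that $k=\max(\dim z,\dim z')>r$. If $i\geq k$, the
composite equals both factors. If $i<k$, it has nonzero $k$-length.

We define an $n$-category $D$ which agrees with $E$ below dimension $n$.
Its $n$-cells are the pairs $(z,\mu)$, where $z\in E_n$ and $\mu$ is a
set of $m$-contexts from $\vartheta$ to the $m$-type of $z$. Sources and
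targets are those of $z$, and units carry the empty set. Write
$\bar\imath=\max(i,m)$. When $z\comp iz'$ is defined and $i<n$, put
\[
  \mu\cdot_iz'=
  \begin{cases}
    \emptyset & \hbox{if }\dim z'>\bar\imath,\\
    \mu & \hbox{if }\dim z'\leq\bar\imath\hbox{ and }i\geq m,\\
    \{d\comp iz'\mid d\in\mu\} & \hbox{if }\dim z'\leq\bar\imath
       \hbox{ and }i<m.
  \end{cases}
\]
Define $z\cdot_i\mu'$ symmetrically, and let
\[
  (z,\mu)\comp i(z',\mu')=
  \bigl(z\comp iz',\ (\mu\cdot_iz')\cup(z\cdot_i\mu')\bigr).
\]
These operations distribute over unions, so the axioms can be checked on
one set $\mu$ at a time. The unit laws are immediate, and associativity
follows from~(\ref{eq:conical}). Up to symmetry, the exchange law for
$i<j$ reads
\[
  (\mu\cdot_jz_2)\cdot_i(z_3\comp jz_4)=
  (\mu\cdot_iz_3)\cdot_j(z_2\comp iz_4).
\]

\case1 $j<m$. By~(\ref{eq:conical}), both sides are empty unless
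$z_2,z_3,z_4$ are $m$-cells. If they are, the equation is the exchange
law in the extension of $C$ by an $m$-generator of type $\vartheta$.

\case2 $j\geq m$. By~(\ref{eq:conical}), both sides are empty unless
$\dim z_3\leq\bar\imath$ and $\dim z_2,\dim z_4\leq j$. If these
inequalities hold, $z_3$ and $z_4$ are $j$-composable $j$-cells, so
$z_3=z_4$. Both sides are then $\mu\cdot_iz_3$.

\medskip

Thus $D$ is an $n$-category. The morphism $z\mapsto(z,\emptyset)$ on
$C|_n$ extends to $E|_n\to D$ by $x\mapsto(x,\{\id_\vartheta\})$. By
lemma~\ref{lemma:normal}, it sends $d[x]$ to $(d[x],\{d\})$. So $d[x]$
determines $d$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $A$ be an $m$-category, $m\geq1$. If the condition of
theorem~\ref{thm:domain}, point~1, holds for $n=m$, then it holds for all
$n>m$.
\end{proposition}

\begin{proof}
Let $A\to C$ be a relative polygraph with stages $C^k$. Let $e$ be an
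idempotent of $\KK nC$ on the type $\theta=(u,v)$, with $n>m$. The zero
lengths form a strict grading of $A$ above $m$, so $C$ has a strict
grading above $m$ as well. By lemma~\ref{lemma:zero}, the whiskers of $e$
are units for $k>m$. Hence $e[x]=d[x]$ for an $m$-context
$d:\vartheta\to\vartheta$, where $\vartheta$ is the $m$-type of $x$. By
lemma~\ref{lemma:faithful}, $d$ is idempotent.

The weight of $d$ in any $m$-generator of $C$ equals its own double, and
so vanishes. Therefore $d$ is an idempotent of $\KK m{C^{m-1}}$. By
hypothesis it splits, say $d=d''\circ d'$ and $d'\circ d''=\id$. Put
$\theta'=(d'[u],d'[v])$. Since $(d[u],d[v])=\theta$, evaluating $d'$ and
$d''$ on $n$-generators gives $n$-contexts $\theta\to\theta'$ and
$\theta'\to\theta$. Their composites are $e$ and the identity of
$\theta'$.
\end{proof}

\section{Retracts of cellular extensions}\label{annex:retracts}

We now prove theorem~\ref{thm:retract}. Let $S$ be a set of
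$n$-generators over $C$, and $h$ an idempotent endomorphism of $C[S]$
under $C$. We must show that $\Fix(h)$ is a projective extension of $C$.

\step1 We sort the generators, in the manner of~\cite{metayer}. Put
\[
  S^0=\{s\in S\mid h(s)\in C\},\qquad S^+=S\setminus S^0,\qquad
  |z|=\sum_{t\in S^+}\wt t(z).
\]
Let $S^1$ be the set of those $t\in S^+$ which occur in some $n$-cell
fixed by $h$. Each $h(s)$ is fixed, so $h$ takes its values in
$C[S^0\cup S^1]$.

\begin{lemma}\label{lemma:diagonal}
For $t\in S^1$, we have $\wt t(h(t))=1$, and no other element of $S^+$
occurs in $h(t)$.
\end{lemma}

\begin{proof}
For $t\in S^+$ we have $|h(t)|\geq1$. Otherwise $h(t)$ would lie in
$C[S^0]$, and $h(t)=h(h(t))$ would lie in $C$. If $z$ is a fixed
$n$-cell,~(\ref{eq:weight}) gives
\[
  \sum_{t\in S^+}\wt t(z)=|z|=|h(z)|=\sum_{t\in S^+}\wt t(z)\,|h(t)|.
\]
Hence $|h(t)|=1$ for all $t\in S^1$. Let $f(t)$ be the only element of
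$S^+$ occurring in $h(t)$. It belongs to $S^1$, as $h(t)$ is fixed. The
only element of $S^+$ occurring in $h(h(t))$ is $f(f(t))$, so
$f\circ f=f$.

Finally, let $t\in S^1$ occur in $z=h(z)$. Then $t$ occurs in $h(t')$ for
some generator $t'$ occurring in $z$, and necessarily $t'\in S^1$. Thus
$t=f(t')$, and $f(t)=t$.
\end{proof}

\step2 We eliminate $S^0$. Define $q:C[S^0\cup S^1]\to C[S^1]$ under $C$
by $q(s)=h(s)$ for $s\in S^0$ and $q(s)=s$ for $s\in S^1$. This is
legitimate, since for $s\in S^0$ the cell $h(s)$ lies in $C$ and has the
type of $s$. Checking on generators gives $h\circ q=h$ on
$C[S^0\cup S^1]$. Put
\[
  r=q\circ h:C[S]\to C[S^1],\qquad u=h|_{C[S^1]}:C[S^1]\to C[S].
\]
Then $u\circ r=h\circ q\circ h=h$. The endomorphism
$\varepsilon=r\circ u$ of $C[S^1]$ is given by $\varepsilon(z)=q(h(z))$,
and it is idempotent because
$\varepsilon\circ\varepsilon=r\circ h\circ u=r\circ u$.
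By~(\ref{eq:karoubi}), $\Fix(h)\cong\Fix(\varepsilon)$ under $C$.

\step3 Let $s\in S^1$. By lemma~\ref{lemma:diagonal}, the cell
$\varepsilon(s)=q(h(s))$ has weight $1$ in $s$, and no other generator
occurs in it. It also has the same type as $s$. So
$\varepsilon(s)=e_s[s]$ for a context $e_s:\theta_s\to\theta_s$. Since
$C[s]$ embeds in $C[S^1]$, the equation
$\varepsilon(\varepsilon(s))=\varepsilon(s)$ means that
$e_s\circ e_s=e_s$. We conclude that
\[
  \Fix(h)\cong\Fix(\varepsilon)\cong\pext C{S^1}e
\]
under $C$, which proves theorem~\ref{thm:retract}.

\end{document}
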